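# Pricing Public Goods on Arbitrary Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller posts prices for a good that buyers share with their neighbors in a network. Feldman, Kempe, Lucier and Paes Leme showed that on a clique, some prices earn a constant fraction of the optimal revenue in every equilibrium. They left open how to price on general networks, and how sequential sales compare with simultaneous ones.

We show that with personalized prices, a constant-factor guarantee holds on every network, for arbitrary independent atomless values and arbitrary submodular sharing. Halving the optimal prices earns a quarter of the optimal revenue in every equilibrium.

We then give two polynomial-time algorithms for general graphs. The first, for i.i.d. values, picks one price and a set of buyers to serve. It earns a constant fraction of the best worst-case revenue of a uniform price, where the worst case ranges over $\varepsilon$-equilibria. The second approximates the optimal revenue as well as maximum independent set can be approximated on the network, up to a polylogarithmic factor.

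Finally, we determine how much sequential sales can help. The largest gain on $n$ buyers is a factor of $\Theta(\log n)$ in general, and $(\log n)^{1/2+o(1)}$ for i.i.d. values.

## 1 Introduction

When a product can be borrowed, each sale lowers the demand of the people around the buyer. A customer who expects a neighbor to buy will pay little for a copy of his own. The seller's revenue therefore depends on how the customers resolve the question of who buys and who free-rides, and the seller does not control this.

Feldman, Kempe, Lucier and Paes Leme [8] modeled the situation as a Bayesian game on a graph. Agents have private values, the seller posts prices, and an agent enjoys the good if he or a neighbor buys it. For a clique with i.i.d. regular values, they found a price whose *worst* equilibrium is within a constant factor of the *best* equilibrium of the best price vector.

Beyond the clique, they compared against a weaker benchmark: the best worst-case revenue of a uniform price. They approximated it for $d$-regular graphs, and for general graphs with uniformly distributed values. They also gave a graph on which every uniform price has equilibria whose revenues differ by a factor of $\Omega(n)$. Eden, Ezra and Feldman [6] later proved that optimal personalized pricing is NP-hard to approximate within $n^{1-\epsilon}$.

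These results leave three basic questions about general networks.

1. Must the seller lose much revenue because he cannot select the equilibrium?
2. What can he guarantee in polynomial time, for general value distributions?
3. Does he gain or lose by approaching the agents one at a time?

The last two are posed in [8], along with extensions to imperfect sharing and weighted ties.

### 1.1 Our Contribution

Let $\mathrm{OPT}$ denote the revenue of the best equilibrium of the best price vector.

**Equilibrium selection.** Take an optimal price vector and equilibrium, withdraw the offers to agents who never buy, and halve the remaining prices. We show that every equilibrium of the new game earns at least $\mathrm{OPT}/4$ (Theorem 3.1). The values need not be regular or identically distributed. The benefit from others' purchases may be any monotone submodular function, which covers directed networks, weighted ties and imperfect public goods.

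The same prices lose only a constant factor when the agents move sequentially. On graphs, this remains true when they can talk to each other and choose when to move. Submodularity matters: for fractionally subadditive sharing, every price vector can lose a polynomial factor.

**Computing prices.** For every graph and every common value distribution, we compute a single price and a set of agents to whom it is offered. Every equilibrium earns at least $1/31$ of the uniform-price benchmark of [8] (Theorem 4.1). This answers their question for general graphs under two relaxations. The seller may decline to serve some agents, and the benchmark takes the worst case over $\varepsilon$-equilibria, for any inverse-polynomial $\varepsilon$.

Against $\mathrm{OPT}$ itself, we show that independent set is essentially the only computational obstacle. A $\rho$-approximation for maximum independent set yields prices that are $O(\rho\log^3 n)$-optimal in every equilibrium (Theorem 4.5). For example, this gives a polylogarithmic approximation on all perfect graphs.

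**Sequential sales.** On a clique, sequential and simultaneous sales have the same optimal revenue [6]. On general graphs, an adaptive sequential seller never earns less, and his largest advantage is a factor of $\Theta(\log n)$. For i.i.d. values, the setting of [8], the largest advantage lies between $\Omega(\sqrt{\log n})$ and $O(\sqrt{\log n}\,\log\log n)$ (Theorem 5.1). The upper bounds allow an adaptive order and adaptive prices. The lower bounds use a fixed order, fixed prices and regular distributions.

### Related Work

The closest work after [8] is [6], whose model of general sharing we adopt. It gives efficiently computable prices whose worst equilibrium is within a factor $5.83$ of $\mathrm{OPT}$ for fully public goods, and within $6.83$ for status-based sharing. It also shows that a loss of $4/e$ is unavoidable on a clique. Its results for networks are hardness results.

Our halving argument is in the spirit of balanced prices for prophet inequalities [7, 11]. It is also analogous to the Doubling Lemma of Dütting, Ezra, Feldman and Kesselheim [4, 5], which makes a multi-agent contract robust to equilibrium selection when the reward is submodular. Their lemma also fails for fractionally subadditive functions. Their agents have complete information and share one reward function. Ours have private values and separate sharing functions, and the inequality that drives our proof comes from local optimality of the *seller's* plan.

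We compute approximate equilibria with a potential function of the kind used by Bramoullé, Kranton and D'Amours [3]. Lemma 4.6 adapts the container algorithm of Kleitman and Winston [12]. That method has been used to bound independent sets in random subgraphs [1, 2] and to design exact algorithms [13]. We combine it with the notion of a spread distribution (see [9]). Göbel et al. [10] prove nearly logarithmic lower bounds for online weighted independent set, a related problem without free-riding.

## 2 Models and Preliminaries

There are $n\ge3$ agents. For a vector $z$ and a set $S$, we write $z(S)=\sum_{i\in S}z_i$ and call this the *mass* of $S$. The vector $z|_S$ agrees with $z$ on $S$ and is zero elsewhere.

The values $v_i\ge 0$ are independent and atomless. Define
$$Q_i(t)=\Pr[v_i\ge t],\qquad V_i(q)=\max\{t:Q_i(t)\ge q\},\qquad R_i(q)=qV_i(q)$$
for $q\in(0,1]$, and set $R_i(0)=0$. Thus $Q_i(V_i(q))=q$, and $t\le V_i(q)$ if and only if $q\le Q_i(t)$. A distribution is *regular* if its revenue curve $R_i$ is concave. We assume that $R^*=\max_i\sup_qR_i(q)$ is finite. For i.i.d. values we drop the subscripts.

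The seller posts prices $p_i\in(0,\infty]$, where $\infty$ means that no offer is made. Let $X$ be the set of purchasers. Agent $i$ has utility $v_i-p_i$ if $i\in X$, and $v_if_i(X)$ otherwise. The *sharing function* $f_i$ is monotone, takes values in $[0,1]$, has $f_i(\emptyset)=0$, and depends only on $X\setminus\{i\}$.

In the *graph model* of [8], there is an undirected graph $G=([n],E)$ with open neighborhoods $N(i)$. Here $f_i(X)=1$ if $X\cap N(i)\neq\emptyset$, in which case we call $i$ *covered*, and $f_i(X)=0$ otherwise. This function is submodular. So is $f_i(X)=\max_{j\in X\setminus\{i\}}w_{ij}$, which models weighted ties and imperfect sharing.

### 2.1 Equilibria and plans

For $x\in[0,1]^n$, let $X_x$ contain each $j$ independently with probability $x_j$, and put
$$m_i(x)=1-\mathbb E f_i(X_x).$$
In the graph model, $m_i(x)=\prod_{j\in N(i)}(1-x_j)$. In a simultaneous sale, agent $i$ buys when $v_im_i(x)\ge p_i$. We describe an equilibrium by its purchase probabilities, which satisfy
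$$x_i=Q_i\big(p_i/m_i(x)\big)\quad\text{for all }i,$$
with $Q_i(\infty)=0$. The right side is continuous in $x$, so an equilibrium exists by Brouwer's theorem. Its revenue is $\sum_ip_ix_i$, summed over the agents with offers. $\mathrm{OPT}$ is the supremum of this revenue over all prices and equilibria.

A *plan* is a vector $q\in[0,1]^n$. Its *value* is
$$\Gamma(q)=\sum_iR_i(q_i)\,m_i(q).$$
Its *supporting prices* are $V_i(q_i)m_i(q)$ when $q_i>0$, and $\infty$ otherwise.

**Lemma 2.1.** *Every equilibrium $x$ has revenue at most $\Gamma(x)$, and $\mathrm{OPT}=\sup_q\Gamma(q)$.*

*Proof.* If $x_i>0$, then $p_i\le V_i(x_i)m_i(x)$. This gives the first claim. Conversely, take a plan and set to zero the coordinates whose supporting price is zero. This does not decrease $\Gamma$. The resulting plan is an equilibrium at its supporting prices, with revenue equal to its value. ∎

We will group agents by their thresholds. Let $\tau_c=2^cR^*/n$ for integers $c\ge 0$. Under a plan $q$, agent $i$ has *class* $c$ if $q_i>1/n$ and $\tau_c\le V_i(q_i)<2\tau_c$. Such an agent has $V_i(q_i)<nR^*$, so only classes $c\le2\log_2n$ occur. The remaining agents satisfy
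$$\sum_{i\text{ without a class}}R_i(q_i)\le R^*+R^{\rm tail},\qquad\text{where } R^{\rm tail}=\sum_i\sup_{q\le1/n}R_i(q).\tag{1}$$
Clearly $R^*\le\mathrm{OPT}$. Also $R^{\rm tail}\le e\cdot\mathrm{OPT}$, because $m_i(q)\ge(1-1/n)^{n-1}\ge1/e$ when all $q_j\le1/n$.

### 2.2 Sequential sales and protocols

In a *sequential sale*, agents receive take-it-or-leave-it offers one at a time, and each sees all earlier decisions. The seller commits to a policy that chooses the next agent and price as a function of those decisions. Each agent is approached at most once, and behavior is determined by backward induction. We write $\mathrm{SEQ}$ for the supremum of the revenue over policies.

More generally, a *protocol* at fixed prices is a finite extensive-form game that ends with a set $X$ of purchasers and the payoffs above. Its rules do not depend on the values, and each agent initially knows only his own value. We require that each agent with an offer has a strategy that guarantees a purchase. We also require that he joins $X$ only by a move of his own, at which he could instead decline for good. Protocols can include cheap talk, mediators, and waiting for others to buy first.

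## 3 Prices That Are Good in Every Equilibrium

**Theorem 3.1.** *Suppose that all sharing functions are submodular. For every plan $q$, there is one price vector whose revenue is at least*

*(a) $\Gamma(q)/4$ in every equilibrium of the simultaneous sale;*

*(b) $\Gamma(q)/6$ in the sequential sale, for every order of the agents;*

*(c) $\Gamma(q)/8$ in every Bayes–Nash equilibrium of every protocol, in the graph model.*

*If a price vector and an equilibrium attain $\mathrm{OPT}$, it suffices to withdraw the offers to agents who never buy and halve the other prices.*

The idea is to make each agent's price cover the revenue that his purchase destroys elsewhere. At half price, an agent falls short of the plan only if others' purchases have halved his willingness to pay. Those purchases then make up for the lost sale.

For a plan $q$ with supporting prices $p$, define
$$e_{ij}=m_i(0,q_{-j})-m_i(1,q_{-j})\ge0,$$
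where the first argument is the $j$-th coordinate. Note that $e_{ii}=0$. Call $q$ *balanced* if every $j$ with $q_j>0$ has $p_j>0$ and
$$\sum_iR_i(q_i)\,e_{ij}\le p_j.\tag{2}$$

**Lemma 3.2.** *Any plan can be made balanced, without decreasing its value, by setting some coordinates to zero.*

*Proof.* Each $m_i$ is affine in $q_j$. Setting $q_j$ to zero therefore changes $\Gamma$ by $q_j\big(\sum_iR_i(q_i)e_{ij}-p_j\big)$. This is nonnegative if $j$ violates either requirement. Remove violators one at a time, recomputing $p$ and $e$ after each removal. ∎

**Lemma 3.3.** *If $f_i$ is submodular, then for all $x\in[0,1]^n$,*
$$m_i(x)\ge m_i(q)-\sum_je_{ij}(x_j-q_j)^+.$$

*Proof.* By monotonicity, $m_i(x)\ge m_i(x\vee q)$, where $\vee$ is the coordinatewise maximum. We have
$$-\partial_jm_i(y)=\mathbb E\big[f_i(X_y\cup\{j\})-f_i(X_y\setminus\{j\})\big].$$
By submodularity this is nonincreasing in $y$, so it is at most $e_{ij}$ for $y\ge q$. Now move from $q$ to $x\vee q$ one coordinate at a time. ∎

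*Proof of Theorem 3.1.* By Lemma 3.2, assume that $q$ is balanced. Let $p$ be its supporting prices, and post $p/2$. All sums below range over the support of $q$. Write $m_i=m_i(q)$, and let $x_i$ be the probability that $i$ buys. Then $\Gamma(q)=\sum_ip_iq_i$, and the revenue is $\frac12\sum_ip_ix_i$.

**(a)** We claim that
$$p_i(q_i-x_i)^+\le2R_i(q_i)\sum_je_{ij}(x_j-q_j)^+.$$
If $m_i(x)\ge m_i/2$, then $i$'s threshold is at most $V_i(q_i)$, so the left side is zero. Otherwise, Lemma 3.3 shows that the right side is at least $R_i(q_i)m_i=p_iq_i$. This proves the claim. Summing over $i$ and using (2),
$$\Gamma(q)=\sum_ip_i\min(x_i,q_i)+\sum_ip_i(q_i-x_i)^+\le\sum_ip_i\min(x_i,q_i)+2\sum_jp_j(x_j-q_j)^+\le2\sum_ip_ix_i.$$

For the other two parts, let $L_i=\sum_{j\in X}e_{ij}$. Lemma 3.3, applied to the indicator vector of $X$, gives $1-f_i(X)\ge m_i-L_i$. We will show that
$$q_im_i\le\kappa\, m_ix_i+2q_i\,\mathbb EL_i,\tag{3}$$
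with $\kappa=1$ in (b) and $\kappa=2$ in (c). Multiplying by $V_i(q_i)$, summing and using (2) then gives $\Gamma(q)\le(\kappa+2)\sum_ip_ix_i$, as required.

**(b)** Condition on the history at $i$'s turn. Let $\xi$ be the probability that he buys, and let $\mu$ be the expectation of $1-f_i(X)$ if he declines. If $\mu\ge m_i/2$, then $\xi\ge q_i$. Otherwise, the conditional expectation of $L_i$ is at least $(1-\xi)m_i/2$. Since $q_i\le\xi+q_i(1-\xi)$, inequality (3) holds conditionally in both cases. Now average over histories.

**(c)** Let $\xi(v)$ be the probability that $i$ buys when his value is $v$. Let $c(v)$ be the probability that he is covered and does not buy. Call $v$ *high* if $v\ge V_i(q_i)$, and let $\bar\xi$ and $\bar c$ be the averages over high values.

A high type has $v\ge p_i$ and can secure utility $v-p_i/2$. Hence $c(v)\ge(1-\xi(v))/2$, and so $1\le\bar\xi+2\bar c$.

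Any type can imitate a random high type, except that he declines whenever that type would buy. This yields utility at least $v\bar c$. Hence $\xi(v)+c(v)\ge\bar c$ for almost all $v$. Using this for the values that are not high gives $\bar c\le\mathbb Ec(v_i)+(x_i-q_i\bar\xi)$. Therefore
$$q_i\le q_i\bar\xi+2q_i\bar c\le2x_i+2q_i\,\mathbb Ec(v_i).$$
Finally, $L_i\ge m_i$ whenever $i$ is covered, which gives (3).

For the last assertion, suppose that an equilibrium $q$ attains $\mathrm{OPT}$. By Lemma 2.1, it maximizes $\Gamma$, and its prices equal its supporting prices on its support. It is balanced, since a violation of (2) would let us strictly increase $\Gamma$. ∎

Appendix A shows that no constant-factor guarantee holds for fractionally subadditive sharing.

## 4 Computing Prices for General Graphs

In this section and the next, we work in the graph model. Our algorithms use real arithmetic. They have oracle access to $Q_i$, to $V_i$, and to a maximizer of $R_i$ on any interval $(0,b]$, which we assume exists. For a regular distribution with monopoly quantile $q^*$, this maximizer is $\min(b,q^*)$. We say that prices *guarantee* $r$ if every equilibrium of the simultaneous sale earns at least $r$.

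### 4.1 One Price and a Set of Customers

For i.i.d. values and $0\le\varepsilon\le1$, call $x\in[0,1]^n$ an *$\varepsilon$-equilibrium* at the uniform price $p$ if
$$Q\big(e^{\varepsilon}p/m_i(x)\big)-\varepsilon Q(p)\;\le\; x_i\;\le\; Q\big(e^{-\varepsilon}p/m_i(x)\big)\quad\text{for all }i.$$
Let $W_\varepsilon(p)$ be the least revenue $p\cdot x([n])$ of such a vector. The benchmark of [8] is $\sup_pW_0(p)$. By compactness, $W_\varepsilon(p)\to W_0(p)$ for each $p$ as $\varepsilon\to0$.

**Theorem 4.1.** *For any graph, any i.i.d. values and any $\varepsilon\in(0,1]$, one can find in time $\mathrm{poly}(n,1/\varepsilon)$ a price and a set $S$ such that offering this price to the agents of $S$ guarantees $\frac1{31}\sup_pW_\varepsilon(p)$.*

Approximating $W_0(p)$ is NP-hard [8], so we do not try to evaluate the benchmark. Instead we find *some* approximate equilibrium, whose revenue is an upper bound on $W_\varepsilon(p)$. We then turn that revenue into a guarantee.

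The first step of this conversion does not need identical distributions. Let
$$a(\tau)=(Q_i(\tau))_{i\in[n]},\qquad\Psi(z)=z([n])-\sum_{\{i,j\}\in E}z_iz_j.$$
Note that $\Psi(z)\ge z([n])/2$ whenever $z(N(i))\le1$ for all $i$ in the support of $z$.

**Lemma 4.2.** *Given $\tau>0$ and $0\le z\le a(\tau)$, one can efficiently find a set $S$ on which the price $\tau/2$ guarantees $\tau\Psi(z)/6$. In particular, $\tau\Psi(z)\le6\,\mathrm{OPT}$.*

*Proof.* The function $\Psi$ is affine in $z_i$, with slope $1-z(N(i))$. Move each $z_i$ in turn to $0$ or $Q_i(\tau)$, without decreasing $\Psi$. Then repeatedly set to zero any positive coordinate with $z(N(i))>1$. Let $S$ be the support of the final vector $z$. Then $z(S)$ is at least the original value of $\Psi$.

Let $x$ be an equilibrium and let $i\in S$. If $m_i(x)\ge1/2$, then $x_i\ge z_i$. Otherwise $x(N(i))>1/2$. Hence
$$z(S)\le x(S)+2\sum_{i\in S}z_i\,x(N(i))=x(S)+2\sum_{j\in S}x_j\,z(N(j))\le3x(S).$$
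The revenue is $\tau x(S)/2\ge\tau z(S)/6$. ∎

**Lemma 4.3.** *Suppose that $x_i\le Q(p/m_i(x))$ for all $i$. Then one can efficiently find a price and a set that guarantee $p\cdot x([n])/30.1$.*

*Proof.* For integers $k\ge0$, let $S_k=\{i:x_i>0,\ k\le-\ln m_i(x)<k+1\}$. These sets partition the support of $x$. Agents in $S_k$ have $x_i\le Q(e^kp)$ and $x(N(i))\le k+1$.

Apply Lemma 4.2 with $\tau=e^kp$ and $z=x|_{S_k}/(k+1)$. It guarantees $e^kp\,x(S_k)/(12(k+1))$. If $r$ is the largest of these guarantees, then
$$p\cdot x([n])\le12r\sum_{k\ge0}(k+1)e^{-k}=\frac{12r}{(1-1/e)^2}\le30.1\,r.\qquad∎$$

**Lemma 4.4.** *Let $p\ge R^*/n$, and let $1/\gamma\ge2$ be an integer. In time $\mathrm{poly}(n,1/\gamma)$, one can find $x$ with*
$$Q\big(e^\gamma p/m_i(x)\big)-\gamma\le x_i\le Q\big(e^{-\gamma}p/m_i(x)\big)\quad\text{for all }i.$$

*Proof.* Start at $x=0$, and keep every coordinate in $\{0,\gamma,\dots,1-\gamma\}$. Apply the following moves as long as possible:

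- Raise $x_i$ by $\gamma$ if $x_i<1-\gamma$ and $V(x_i+\gamma)m_i(x)\ge e^\gamma p$.
- Lower $x_i$ by $\gamma$ if $x_i>0$ and $V(x_i)m_i(x)\le e^{-\gamma}p$.

When no move applies, the stated inequalities hold. To bound the number of moves, put $y(t)=-\ln(1-t)$ and
$$\Phi(x)=\sum_i\sum_{\ell=1}^{x_i/\gamma}\big(y(\ell\gamma)-y(\ell\gamma-\gamma)\big)\ln\frac{V(\ell\gamma)}p-\sum_{\{i,j\}\in E}y(x_i)y(x_j).$$
Raising $x_i$ to $\ell\gamma$ changes $\Phi$ by $\big(y(\ell\gamma)-y(\ell\gamma-\gamma)\big)\ln\big(V(\ell\gamma)m_i(x)/p\big)$. So each move of either kind increases $\Phi$ by at least $\gamma^2$. Initially $\Phi=0$. Since $V(\ell\gamma)\le R^*/\gamma$, we always have $\Phi\le n\ln(1/\gamma)\ln(n/\gamma)$. ∎

*Proof of Theorem 4.1.* We produce a list of candidates, each with an explicit guarantee, and output the one whose guarantee is largest. There are three kinds of prices $p$ to compete with.

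1. Suppose $p<R^*/n$. Then $W_\varepsilon(p)\le R^*$, which we earn by serving one agent at the monopoly price.

2. Suppose $Q(p)\le1/n$. Then $W_\varepsilon(p)\le W_0(p)\le nR(q_0)$, where $q_0$ maximizes $R$ on $(0,1/n]$. Lemma 4.2, with $\tau=V(q_0)$ and $z=(q_0,\dots,q_0)$, guarantees $nR(q_0)/12$.

3. Otherwise $R^*/n\le p\le nR^*$. Let $\gamma=1/\lceil100n/\varepsilon\rceil$, and run Lemma 4.4 at every price $\hat p=e^{j\gamma}R^*/n$ in this range, for integers $j\ge0$. One of them satisfies $\hat p\le p\le e^\gamma\hat p$, and its output $x$ is an $\varepsilon$-equilibrium at $p$. Lemma 4.3, applied with the price $e^{-\gamma}\hat p$, guarantees $e^{-2\gamma}p\,x([n])/30.1\ge W_\varepsilon(p)/31$. ∎

### 4.2 A Reduction to Independent Set

**Theorem 4.5.** *Suppose that we have a $\rho$-approximation algorithm for maximum independent set on the induced subgraphs of $G$. For any independent values, a randomized polynomial-time algorithm using it finds prices whose worst-equilibrium revenue has expectation $\Omega\big(\mathrm{OPT}/(\rho\log^3n)\big)$.*

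The converse reduction is due to [6]. With values uniform on $[0,1]$, we have $\mathrm{OPT}\ge\alpha(G)/4$, where $\alpha$ is the independence number. Given any prices, build an independent set $I$ greedily, in increasing order of price, from the agents with $p_i<1$. Setting $x_i=1-p_i$ on $I$ and $x_i=0$ elsewhere gives an equilibrium with revenue at most $|I|/4$. So on every hereditary class of graphs, the two problems are equally approximable up to a polylogarithmic factor.

For general distributions, serving an independent set is not enough. When high values are rare, the seller must serve many adjacent agents. We will sample a set of agents with high values, find an independent set among them, and extract from it a sparse set of customers.

For $a\in[0,1]^n$, call a random set $J$ *$a$-spread* if $\Pr[Z\subseteq J]\le\prod_{i\in Z}a_i$ for every set $Z$.

**Lemma 4.6.** *Given $G$ and $a$, a polynomial-time procedure maps each independent set $I$ to a vector $0\le z^I\le a$, such that every $a$-spread random independent set $J$ satisfies*
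$$\mathbb E|J|\le O(\log^2n)\cdot\mathbb E\,\Psi(z^J).$$

*Proof.* For a nonempty set $C$, let
$$d(C)=\max_{v\in C}a(N(v)\cap C),\qquad\sigma(C)=\frac{a(C)}{2\max(1,d(C))}.$$
The vector $a|_C/\max(1,d(C))$ has $\Psi\ge\sigma(C)$.

Start with $C=[n]$. Select the least-indexed vertex $v$ attaining $d(C)$. If $v\in I$, delete $v$ and its neighbors from $C$. Otherwise delete only $v$. Repeat until $C$ is empty. Let $\sigma_I$ be the largest value of $\sigma(C)$ encountered, and let $z^I$ be the corresponding vector.

If $a([n])\le1$, then $\sigma_J\ge a([n])/2\ge\mathbb E|J|/2$, and we are done. Otherwise $1/2\le\sigma_I\le n$ for all $I$.

Fix an integer $s\in[n]$, and consider a set $I$ with $\sigma_I\le s$. Let $C_I$ be the first set in the run with $a(C_I)\le2s$. Let $T_I$ consist of the members of $I$ selected before that point. Since $I$ is independent, $I\subseteq T_I\cup C_I$.

Every earlier set $C$ has $a(C)>2s$ and $\sigma(C)\le s$, so $d(C)\ge a(C)/(2s)$. Each member of $T_I$ therefore multiplies $a(C)$ by at most $1-1/(2s)$. It follows that $|T_I|\le L:=\lceil2s\ln n\rceil$. Moreover, running the procedure with $T_I$ in place of $I$ reproduces $C_I$. So there are at most $(n+1)^L$ possible sets $C_I$.

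For each such set $C$, the spread property gives
$$\mathbb E\,2^{|J\cap C|}=\sum_{Z\subseteq C}\Pr[Z\subseteq J]\le\prod_{i\in C}(1+a_i)\le e^{2s}.$$
Hence $\Pr[\sigma_J\le s,\ |J|\ge L+u]\le(n+1)^Le^{2s}2^{-u}$. For a suitable absolute constant $c_0$, this yields
$$\Pr[\sigma_J\le s,\ |J|\ge c_0s\ln^2n]\le n^{-2}.$$
Take a union bound over $s\in[n]$, and use $\lceil\sigma_J\rceil\le2\sigma_J$. We get $\mathbb E|J|\le2c_0\ln^2n\cdot\mathbb E\sigma_J+1$, which suffices because $\sigma_J\ge1/2$. ∎

Together with Lemma 4.2, this shows that
$$\tau\,\mathbb E|J|\le O(\log^2n)\cdot\mathrm{OPT}\quad\text{for every $a(\tau)$-spread random independent set }J.\tag{4}$$

*Proof of Theorem 4.5.* Let $A_c$ contain each $i$ independently with probability $Q_i(\tau_c)$. Consider any plan $q$. The sum of $q_im_i(q)$ over class $c$ is the expected number of its members that are isolated vertices of $G[X_q]$. These agents have $q_i\le Q_i(\tau_c)$, so the sum is at most $\mathbb E\alpha(G[A_c])$. By (1),
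$$\mathrm{OPT}\le R^*+R^{\rm tail}+\sum_{0\le c\le2\log_2n}2\tau_c\,\mathbb E\alpha(G[A_c]).$$

We compete with each term separately. Serving one agent earns $R^*$. Theorem 3.1(a), whose construction is efficient on graphs, guarantees $R^{\rm tail}/(4e)$.

For each $c$, sample $A_c$ and run the given algorithm on $G[A_c]$. Its output $J$ lies in $A_c$, so it is $a(\tau_c)$-spread. Lemmas 4.6 and 4.2 turn $J$ into prices with expected guarantee $\Omega\big(\tau_c\,\mathbb E\alpha(G[A_c])/(\rho\log^2n)\big)$. Among these $O(\log n)$ candidates, output the one with the largest guarantee. ∎

## 5 Sequential versus Simultaneous Sales

**Theorem 5.1.** *In the graph model, the following hold.*

*(a) For any independent values, $\mathrm{OPT}\le\mathrm{SEQ}\le(8\ln n+4)\,\mathrm{OPT}$.*

*(b) For i.i.d. values, $\mathrm{SEQ}\le O(\sqrt{\log n}\,\log\log n)\cdot\mathrm{OPT}$.*

*(c) There are arbitrarily large instances with regular values and $\mathrm{SEQ}\ge\Omega(\log n)\cdot\mathrm{OPT}$. There are also such instances with i.i.d. regular values and $\mathrm{SEQ}\ge\Omega(\sqrt{\log n})\cdot\mathrm{OPT}$. In both cases, a fixed order and fixed prices suffice.*

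An agent pays only for the risk that no neighbor ever buys. So we can charge the revenue to the agents who end up uncovered. Such agents cannot have many neighbors who were likely to buy, and this lets us turn a run of the sale into a simultaneous plan. We prove (a) and (b) here, and (c) in Appendix B.

Fix a policy. Let $q_i$ be the probability that $i$ buys, given the history when he is approached, and let $q_i=0$ if he is never approached. Thus $q$ is a random plan. Let $U$ be the set of agents with no neighbor in the final set $X$. Put
$$\lambda=\ln n,\qquad U'=\{i\in U:q(N(i))\le\lambda\}.$$

**Lemma 5.2.** *Condition on any history, and let $B$ be a fixed set of agents who have not yet decided. Then $\Pr[B\cap X=\emptyset\text{ and }q(B)\ge t]\le e^{-t}$.*

*Proof.* Take the product of $e^{q_j}\mathbf 1\{j\text{ declines}\}$ over the agents $j\in B$ approached so far. This is a nonnegative supermartingale, since $(1-q_j)e^{q_j}\le1$. Apply Markov's inequality to its final value. ∎

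**Lemma 5.3.** *Let $t\ge1$. If a plan $y$ has $y(N(i))\le t$ on its support, then $\sum_iR_i(y_i)\le4t\cdot\mathrm{OPT}$.*

*Proof.* Keep each coordinate independently with probability $1/(2t)$, and set the others to zero. A kept agent has expected $m_i$ at least $1/2$. So the expected value of the resulting plan is at least $\sum_iR_i(y_i)/(4t)$. ∎

**Lemma 5.4.** *The revenue of the policy is at most $4\,\mathrm{OPT}+2\,\mathbb E\sum_{i\in U'}R_i(q_i)$.*

*Proof.* Condition on the history at $i$'s turn, and let $\mu$ be the probability that $i\in U$ if he declines. He buys when $v_i\mu$ exceeds the price, so his expected payment is at most $R_i(q_i)\mu$. If $q_i\le1/2$, then $\mu\le2\Pr[i\in U]$. If $q_i>1/2$, then $\mu\le2\Pr[i\in X]$. The revenue is therefore at most
$$2\,\mathbb E\sum_{i\in X}R_i(q_i)+2\,\mathbb E\sum_{i\in U}R_i(q_i).$$
Covered agents never buy, so $X$ is independent. The first sum is thus $\Gamma(q|_X)\le\mathrm{OPT}$. By Lemma 5.2, each agent lies in $U\setminus U'$ with probability at most $1/n$. These agents contribute at most $R^*\le\mathrm{OPT}$ to the expectation of the second sum. ∎

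### 5.1 General Distributions

*Proof of Theorem 5.1(a).* For the upper bound, apply Lemma 5.3 to $q|_{U'}$ with $t=\lambda$, and substitute into Lemma 5.4.

For the lower bound, take a plan $y$ with positive supporting prices. Approach its support in any order, skipping covered agents. Charge $i$ the price $V_i(y_i)\mu$. Here $\mu$ is the probability that he stays uncovered if he declines and every agent $j$ approached later uses the threshold $V_j(y_j)$. We have $\mu\ge m_i(y)>0$, and by backward induction the agents do use these thresholds.

Agent $i$ then pays, in expectation, $R_i(y_i)$ times the probability that no neighbor buys in the run where he declines. This probability is at least $\Pr[v_j<V_j(y_j)\text{ for all }j\in N(i)\text{ in the support}]=m_i(y)$. So the revenue is at least $\Gamma(y)$. ∎

### 5.2 Identical Distributions

We bound the contribution of each class in two ways. No class contributes more than $O(\log\log n)\cdot\mathrm{OPT}$. In addition, an agent whose neighbors have large mass is unlikely to stay uncovered. A policy that relies on such agents must have many of them to choose from, and a simultaneous seller can exploit this surplus by raising his price. The second argument fails only where demand falls sharply with the price, and a single distribution has few such places.

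Assume that $n$ is large. Let $S_c$ be the random set of agents of class $c$ under $q$, and let $a_c=Q(\tau_c)$. Every $i\in S_c$ has $q_i\le a_c$ and $R(q_i)\le2\tau_cq_i$.

**Lemma 5.5.** *For every class $c$, we have $\tau_c\,\mathbb E\,q(S_c\cap U)\le O(\ln\lambda)\cdot\mathrm{OPT}$.*

*Proof.* The independent set $X\cap S_c$ is almost surely contained in $\{i:v_i\ge\tau_c\}$, so it is $a(\tau_c)$-spread. By (4),
$$\tau_c\,\mathbb E\,q(S_c)=\tau_c\,\mathbb E|X\cap S_c|\le O(\lambda^2)\cdot\mathrm{OPT}.$$

Let $t=2\ln\lambda$, and condition on the history at $i$'s turn. By Lemma 5.2, with probability at most $\lambda^{-2}$ he ends in $U$ while his later neighbors have mass above $t$. Agents of this kind therefore contribute $O(\mathrm{OPT})$.

Let $Y$ be the rest of $S_c\cap U$. Charging each edge to its earlier endpoint shows that the sum of $q_iq_j$ over the edges inside $Y$ is at most $t\,q(Y)$. Hence $\Psi\big(q|_Y/(2t)\big)\ge q(Y)/(4t)$. Lemma 4.2 now gives $\tau_c\,q(Y)\le24t\cdot\mathrm{OPT}$. ∎

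Set $g=\lceil4\log_2\lambda\rceil$, $D=g\sqrt\lambda$, and $d_i=q(N(i)\cap U')$.

**Lemma 5.6.** *Suppose that $a_{c+g}\ge e^{-D/2}a_c$, and let $H=\{i\in S_c\cap U':d_i>D\}$. Then $\tau_c\,\mathbb E\,q(H)\le O(1/\lambda)\cdot\mathrm{OPT}$.*

*Proof.* After the sale, form $J_0$ by including each $i\in H$ independently with probability $q_i/(6\lambda)$. For $i\in J_0$, call $j\in N(i)\cap U'$ *shared* if $j$ has another neighbor in $J_0$. Let $J$ consist of those $i\in J_0$ that have no neighbor in $J_0$ and whose shared neighbors have mass at most $d_i/2$. Then $J$ is independent.

Condition on the sale and on $i\in J_0$. Every agent in $U'$ has neighborhood mass at most $\lambda$. So $i$ has a neighbor in $J_0$ with probability at most $1/6$, and each $j\in N(i)\cap U'$ is shared with probability at most $1/6$. By Markov's inequality, the shared mass exceeds $d_i/2$ with probability at most $1/3$. Hence
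$$\mathbb E|J|\ge\mathbb E\,q(H)/(12\lambda).$$

Now fix a set $Z$, and let $B=\bigcup_{i\in Z}N(i)$. If $Z\subseteq J$, then nobody in $B$ buys. Also $q(B)\ge D|Z|/2$, because different members of $Z$ have disjoint sets of unshared neighbors. By Lemma 5.2, the sale has these two properties with probability at most $e^{-D|Z|/2}$. Given the sale, $Z\subseteq J_0$ has probability at most $a_c^{|Z|}$. Therefore
$$\Pr[Z\subseteq J]\le\big(e^{-D/2}a_c\big)^{|Z|}\le a_{c+g}^{|Z|}.$$
So $J$ is $a(\tau_{c+g})$-spread, and (4) gives $2^g\tau_c\,\mathbb E|J|\le O(\lambda^2)\cdot\mathrm{OPT}$. Since $2^g\ge\lambda^4$, the lemma follows. ∎

*Proof of Theorem 5.1(b).* By Lemma 5.4, it suffices to bound $\mathbb E\sum_{i\in U'}R(q_i)$. Agents without a class contribute $O(\mathrm{OPT})$, by (1). Agents with $d_i\le D$ contribute at most $4D\cdot\mathrm{OPT}$, by Lemma 5.3. Among the remaining agents, those in classes to which Lemma 5.6 applies contribute $O(\mathrm{OPT})$ in total.

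It remains to count the classes with $\ln(a_c/a_{c+g})>D/2$. Let $c^*$ be the largest class that can occur, so that $a_{c^*}\ge1/n$. By telescoping,
$$\sum_{c=0}^{c^*-g}\ln(a_c/a_{c+g})\le g\lambda.$$
There are thus at most $g+2g\lambda/D=O(\sqrt\lambda)$ such classes. By Lemma 5.5, they contribute $O(\sqrt\lambda\ln\lambda)\cdot\mathrm{OPT}$. Since also $D=O(\sqrt\lambda\ln\lambda)$, the proof is complete. ∎

## 6 Concluding Remarks

**The cost of equilibrium selection.** For submodular sharing, the largest ratio between $\mathrm{OPT}$ and the best guaranteed revenue lies between $4/e$, by [6], and $4$. We have not determined its exact value.

**The right to refuse a sale.** Our prices may leave some agents without an offer. By the $\Omega(n)$ example of [8], a single price offered to everyone cannot compete with $\mathrm{OPT}$. Theorem 4.1 makes no claim about a seller who must serve everyone, or about the benchmark with $\varepsilon=0$.

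**Sequential sales.** For i.i.d. values, our bounds differ by a factor of $\log\log n$. The upper bounds use the fact that purchasers form an independent set, so the proofs do not extend directly to directed or weighted networks.

**Negative externalities.** The simultaneous Hipster Game of [8] has the same equilibria and revenue as the graph model. Theorems 3.1(a), 4.1 and 4.5 therefore apply to it unchanged.

## A A Revenue Gap without Submodularity

**Example A.1.** We give an instance with fractionally subadditive sharing in which every price vector has an equilibrium with revenue $O(n^{-1/7})\cdot\mathrm{OPT}$.

Let $t\ge4$ be an integer, $\delta=t^{-3}$ and $H=t^3/4$. Divide $n=t^7$ agents into $t^6$ groups of size $t$. Values are i.i.d.: uniform on $[H,2H]$ with probability $\delta$, and uniform on $[3,4]$ otherwise. For an agent $i$ in group $C_i$ and a set $X\not\ni i$, let
$$f_i(X)=\max\Big\{\max_{\text{groups }C}\min\big(1,\tfrac13|X\cap C|\big),\ (1-\delta)\mathbf 1\{X\not\subseteq C_i\}\Big\}.$$
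This is a maximum of nonnegative additive functions, so it is fractionally subadditive.

Under the plan $q=(\delta,\dots,\delta)$, some group has three purchasers with probability at most $t^6(t\delta)^3/6=1/6$. Hence $m_i(q)\ge5\delta/6$, and $\mathrm{OPT}\ge n\delta H\cdot5\delta/6=5t^4/24$.

Now take any prices, and call $i$ *cheap* if $p_i\le1$. If some group has three cheap agents, it is an equilibrium for these three to buy surely and for nobody else to buy. Its revenue is at most $3$.

Otherwise there are at most $2t^6$ cheap agents. Fix any equilibrium $x$, and let $\pi_i=\Pr[|X\setminus\{i\}|\le2]$. Then $m_i(x)\le\delta+\pi_i$, and
$$\sum_ix_i\pi_i=\mathbb E\big[|X|\cdot\mathbf 1\{|X|\le3\}\big]\le3.$$
Since $R^*\le\mathbb Ev_i\le4.5$, a cheap agent pays at most $R(x_i)m_i(x)\le4.5\delta+2Hx_i\pi_i$ in expectation. Any other agent with $x_i>0$ has $1<p_i\le2Hm_i(x)\le\frac12+2H\pi_i$, and so $p_i\le4H\pi_i$. The revenue is therefore at most $9t^6\delta+12H=12t^3$.

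## B Proof of Theorem 5.1(c)

We build $k$ levels of agents, each of which can yield constant revenue. In a simultaneous sale, selling to the lower levels destroys the demand of the higher ones. In a sequential sale, enough agents on each level see that they are still uncovered.

**The distributions.** Fix $k\ge2$ and a small $\eta>0$. Let $F[w]$ be the distribution with
$$V(q)=w(\eta/q)^{1/k}\ \text{ for }q\le\eta,\qquad V(q)=\frac{w\eta(1-q)}{(1-\eta)q}\ \text{ for }q\ge\eta.$$
It is atomless. Its revenue curve is concave and increasing up to $\eta$, and then decreases linearly. So it is regular.

For $h\in[k]$, put $K_h=16^{k-h}$ and $w_h=1/K_h$. We treat two cases together, with $C$ a sufficiently large integer constant.

- *Non-identical case.* Let $\eta=2^{-Ck}$. Level $h$ has distribution $F[w_h]$, and $\eta_h=\eta$.
- *I.i.d. case.* Let $\eta=2^{-Ck^2}$. Every level has distribution $F[w_1]$, and $\eta_h=16^{-k(h-1)}\eta$.

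In both cases, an agent on level $h$ has $V_i(q)=w_h(\eta_h/q)^{1/k}$ for $q\le\eta$.

**The graph.** Level $h$ consists of $K_h$ disjoint cliques, each of size $N_h=2\cdot4^k/\eta_h$, with no edges between them. For $h<h'$, join each agent on level $h$ to each agent on level $h'$ independently with probability $w_h$. Write $h(i)$ for the level of $i$, and let $K=\sum_hK_h\le16^k$.

We have $1/\eta\le n\le M/\eta$, where $M$ does not depend on $C$. In the first case $M=2^{O(k)}$ and $\log n=\Theta(k)$. In the second, $M=2^{O(k^2)}$ and $\log n=\Theta(k^2)$. It therefore suffices to find a realization with $\mathrm{OPT}=O(1)$ and sequential revenue $\Omega(k)$.

**Two properties of the graph.** Let $u$ be a clique on level $h$. Let $Z$ contain no agent of $u$ and at most one agent of each other clique. Independently, each agent of $u$ has no neighbor in $Z$ with probability
$$\pi(Z)=\prod_{j\in Z:\,h(j)\ne h}\big(1-w_{\min(h,h(j))}\big).$$
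Each lower level $\ell$ contributes a factor of at least $(1-1/K_\ell)^{K_\ell}\ge1/4$. The higher levels contain at most $K_h/15$ cliques, so together they contribute at least $14/15$. Thus $N_h\pi(Z)\ge2/\eta_h$. We require the following property.

> **(P1)** For all such $u$ and $Z$, the number of agents in $u$ with no neighbor in $Z$ lies between $0.9N_h\pi(Z)$ and $1.1N_h\pi(Z)$.

By the Chernoff bound, (P1) fails with probability at most $2K(n+1)^Ke^{-1/(150\eta)}$. This is below $1/4$ for large $C$.

Next, define a matrix $\Delta$ by $\Delta_{ij}=\mathbf 1\{\{i,j\}\in E\}-w_{h(j)}$ if $h(j)<h(i)$, and $\Delta_{ij}=0$ otherwise. Its entries are independent, have mean zero, and lie in $[-1,1]$. A term $\Delta_{ij}\Delta_{i'j}\Delta_{i'j'}\Delta_{ij'}$ has mean zero unless $i=i'$ or $j=j'$. So the spectral norm satisfies
$$\mathbb E\|\Delta\|^4\le\mathbb E\operatorname{tr}\big((\Delta\Delta^{\top})^2\big)\le2n^3.$$
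With probability at least $1/2$, then, $\|\Delta\|^2\le2n^{3/2}\le2(M/\eta)^{3/2}$. For large $C$, this implies

> **(P2)** $\eta^2K\|\Delta\|^2\le1$.

Fix a graph with both properties.

**Simultaneous sales earn $O(1)$.** Let $q$ be a plan. Replacing each $q_i$ by $\min(q_i,\eta)$ does not decrease $\Gamma$, so assume that $q_i\le\eta$.

On level $h$, for $q_i\ge1/(kN_h)$, we have $V_i(q_i)\le(2k4^k)^{1/k}w_h\le8w_h$. Since $R_i$ is increasing on $[0,\eta]$, it follows that $R_i(q_i)\le8w_h\big(q_i+1/(kN_h)\big)$ for all $q_i\le\eta$. Summing,
$$\Gamma(q)\le8+8\sum_iw_{h(i)}\,q_i\,m_i(q).$$

For $i$ in clique $u$, put $z_i=q_ie^{-q(u)}$. Then $z_i\le q_i\le\eta$ and $z(u)\le1$, so $\|z\|_2^2\le\eta K$. Let
$$y_h=w_h\cdot z(\text{level }h)\le1,\qquad Y_h=y_1+\dots+y_h,\qquad Y_0=0.$$
The $z$-mass of $i$'s neighbors on lower levels is exactly $Y_{h(i)-1}+(\Delta z)_i$. Since $m_i(q)\le e^{-q(N(i))}$, we obtain
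$$q_im_i(q)\le e\,z_i\min\big\{1,\ e^{-Y_{h(i)-1}-(\Delta z)_i}\big\}.$$

At most $\|\Delta z\|_2^2\le\eta K\|\Delta\|^2$ agents have $(\Delta z)_i<-1$. By (P2), they contribute at most $e$ to $\sum_iw_{h(i)}q_im_i(q)$. The other agents contribute at most
$$e^2\sum_hy_he^{-Y_{h-1}}\le e^3\sum_h\int_{Y_{h-1}}^{Y_h}e^{-y}\,dy\le e^3.$$
Hence $\mathrm{OPT}\le8(1+e+e^3)$.

**A sequential sale earns $\Omega(k)$.** Approach the levels in increasing order, one clique at a time, and charge $w_h/4$ on level $h$. At most one agent in each clique buys.

Condition on the history when a clique $u$ on level $h$ is reached. Let $Z$ be the set of purchasers so far, and let $A$ be the set of uncovered agents of $u$. By (P1), $|A|\ge1.8/\eta_h$. Let $\mathcal E$ be the event that nobody in $u$ buys. We claim that $\Pr[\mathcal E]\le1/2$.

Suppose not. On $\mathcal E$, property (P1) applies to the final set $X$, and $\pi(X)\ge\frac{14}{15}\pi(Z)$. So at least a fraction $\frac{0.9}{1.1}\cdot\frac{14}{15}>\frac34$ of $A$ is never covered. By Markov's inequality, at least half of the agents $i\in A$ satisfy
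$$\Pr[i\text{ is never covered}\mid\mathcal E]\ge1/2.$$

Suppose that such an agent is reached before any purchase in $u$. If he declines, he stays uncovered with probability at least $\Pr[\mathcal E]/2\ge1/4$. His threshold is therefore at most $w_h$, and he buys with probability at least $\eta_h$. It follows that
$$\Pr[\mathcal E]\le(1-\eta_h)^{|A|/2}\le e^{-0.9}<1/2,$$
a contradiction.

Each clique thus produces a sale with probability at least $1/2$. The expected revenue is at least $\sum_hK_hw_h/8=k/8$. ∎
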